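\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}

\title{Global Multi-Robot Navigation without Communication via Hybrid Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a hybrid feedback that brings any number of ball-shaped robots in $\R^n$, $n\ge2$, to individually assigned targets without collision, deadlock or livelock. All robots run the same deterministic rules. They share the directions of the coordinate axes, but have no identifiers, no clocks, no communication and no knowledge of their number, and they sense each other only at an arbitrarily short range. The targets may be packed arbitrarily tightly. Convergence holds from every collision-free configuration and every state of the controllers, and all conflicts end within a time polynomial in the number of robots. The feedback combines hysteresis between nested helmet-shaped sets with detours of increasing length. A finite number of logic states suffices when a bound on the number of robots is known.
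\end{abstract}

\section{Introduction}
A basic task for a team of mobile robots is that each one reach its own target without hitting the others, using only what it senses nearby. The safety part of this task is well understood. Reciprocal velocity obstacles \cite{orca}, buffered Voronoi cells \cite{bvc} and barrier certificates \cite{wang} all prevent collisions by local constraints on the velocities. These methods do not ensure arrival, because 1) the robots may stop in front of each other (deadlock) and 2) they may give way to each other forever (livelock).

Much work has gone into removing these failures. Grover, Liu and Sycara \cite{grover} characterize the deadlocks of barrier-based controllers and give a resolution scheme, demonstrated for two and three robots; they leave livelock aside. The predictive scheme of \cite{chen} rules out stable deadlocks by means of communication between neighbours. The decision dynamics of \cite{sinhmar} use observed motion to destabilize the state in which no passing order has been chosen. On grids, complete decentralized planners exist when messages can be exchanged \cite{swap}. In continuous space, the roundabout policy of Pallottino \emph{et al.} \cite{roundabout} is safe for any number of vehicles, but its liveness for sparse targets is stated as a conjecture and assessed by random sampling. The closest guarantee we know of is that of Boldrer \emph{et al.} \cite{rbl}. Their rule-based Lloyd algorithm needs no communication, and its convergence statement concerns a region around each target. Reaching the targets themselves is harder when they are tightly packed, since robots that have already arrived can seal off the target of another.

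Navigation functions \cite{kr} have also been extended to teams, with limited sensing \cite{dk} and with priorities among the robots \cite{vd}. However, no Lipschitz static feedback succeeds from all initial configurations, because the set of collision-free configurations is not contractible. For a single robot, obstructions of this kind are overcome by hysteresis \cite{sanfelice}. In particular, Berkane, Bisoffi and Dimarogonas \cite{bbd} cover each obstacle with two nested \emph{safety helmets}. Avoidance begins in the inner helmet and ends on leaving the outer one, and a logic variable fixes the way around. This gives global convergence among static ellipsoids.

In this work we carry the helmet idea over to teams, where each obstacle is another robot whose target and logic state are hidden. We obtain a decentralized, communication-free feedback that makes the target configuration globally asymptotically stable, for any number of robots and arbitrarily tight targets, with a polynomial bound on the duration of the conflicts. To our knowledge, the existence of such a feedback was open. The result concerns single integrators in a space free of static obstacles. The polynomial has a high degree, and we make no claim of efficiency.

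The design has three ingredients. First, helmet hysteresis turns every conflict into motion along one common direction, called ``up'', at a speed that depends on the heading of the robot. This breaks ties without any agreement between the robots. Second, a robot that is disturbed leaves for a detour, and its detours grow longer each time, in the spirit of back-off in communication networks \cite{ethernet}. Third, robots come back to their targets from above. As in the classical fact that balls can be removed from a packing one at a time by translation \cite{dawson}, they then settle in the order of the heights of their targets, although none of them knows this order.

\emph{Structure.} Section~\ref{s:pre} collects preliminaries and Section~\ref{s:prob} states the problem. Section~\ref{s:ctrl} builds the controller. Section~\ref{s:main} establishes safety, global asymptotic stability and some further properties. Section~\ref{s:ex} works through an example. Proofs are deferred to the Appendix.

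\section{Preliminaries}\label{s:pre}
The standard basis of $\R^n$ is $e_1,\dots,e_n$, the Euclidean norm is $\|\cdot\|$, and $|E|$ is the Lebesgue measure of $E\subset\R$. We call $e_n$ \emph{up} and write a position as $x_i=(y_i,h_i)$, with horizontal part $y_i\in\R^{n-1}$ and height $h_i\in\R$. For two positions we set
\[
x_{ij}:=x_i-x_j,\quad h_{ij}:=h_i-h_j,\quad \sigma_{ij}:=\sigma(x_{ij}),
\]
where $\sigma(z):=(\|z\|^2-1)/2$. Two closed balls of diameter one centred at $x_i$ and $x_j$ are disjoint exactly when the \emph{gap} $\sigma_{ij}$ is positive.

\subsection{A Lemma on Falling Points}
Points that fall unless they are held up from below cannot hover for long. We use this fact three times.

\begin{lemma}\label{l:fall}
Let $D,\gamma>0$ and let $\xi_1,\dots,\xi_M$ be real Lipschitz functions on a compact interval $J$. Suppose that, for almost every $t\in J$ and each $i$ with $\xi_i(t)<0$, either $\dot\xi_i(t)\le-\gamma$ or some $j$ satisfies $0<\xi_i(t)-\xi_j(t)\le D$. Then the set of times at which some $\xi_i$ lies in $[-D,0)$ has measure at most $MD/\gamma$.
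\end{lemma}

\subsection{Hybrid Systems Framework}
We use hybrid systems and their solutions as in \cite[Ch.~2]{gst}. The state follows a differential equation while it is in a flow set, and may be reset when it is in a jump set. Where several evolutions are possible, our statements apply to all of them. A closed set is \emph{globally asymptotically stable} if it is Lyapunov stable and every maximal solution is complete and converges to it. Our solutions will have finitely many jumps in bounded time, so we write them as functions of ordinary time $t$. A \emph{flow time} is a time at which no jump occurs.

\section{Problem Formulation}\label{s:prob}
Consider $N\ge2$ robots, each a closed ball of diameter one in $\R^n$, with centres $x_i$ and dynamics
\begin{equation}
\dot x_i=u_i,\qquad i=1,\dots,N.
\end{equation}
Robot $i$ has a target $g_i$ and an error $\tilde x_i:=x_i-g_i$, whose last coordinate is $\tilde h_i$. The free space is the open set
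\begin{equation}
\W:=\{x\in(\R^n)^N:\sigma_{ij}>0\text{ for all }i\ne j\}.
\end{equation}
Fix a margin $\epsilon\in(0,1/8]$, which may be arbitrarily small.

\begin{assumption}\label{a:n}
The dimension $n$ is at least two.
\end{assumption}
On a line the robots cannot change their order.

\begin{assumption}\label{a:info}
Robot $i$ measures only $\tilde x_i$ and the unlabelled set of relative positions $x_{ij}$ with $\sigma_{ij}\le3\epsilon$. The axes of all robots have the same directions.
\end{assumption}
Thus two robots see each other only when their surfaces are less than $3\epsilon$ apart. No common origin is needed.

\begin{assumption}\label{a:goal}
$\|g_i-g_j\|\ge1+6\epsilon$ for all $i\neq j$.
\end{assumption}
Every collision-free target configuration satisfies this for small enough $\epsilon$. We seek one controller, depending only on $n$ and $\epsilon$ and copied on every robot, with the following \emph{objectives}:
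\begin{itemize}
\item[i)] solutions remain in $\W$ and exist for all $t\ge0$;
\item[ii)] the target configuration is globally asymptotically stable.
\end{itemize}
Both must hold for every $N$ and for arbitrary initial values of the logic variables.

\section{Hybrid Control for Multi-Robot Navigation}\label{s:ctrl}
Robot $i$ stores a mode $m_i\in\{0,1,\dots,2n\}$, two bits $q_i,b_i\in\{0,1\}$ and an integer counter $\ell_i$ with $1\le\ell_i\le L$. The cap $L$ may be $\infty$, which is the choice that needs no knowledge of $N$.

\subsection{Control Input}
Mode $0$ is the stabilization mode. A robot in this mode that sees another robot starts a \emph{tour}, which runs through the modes $1,\dots,2n$ and then returns to mode $0$. In mode $m\ge1$, called a \emph{leg}, the robot tries to move along a direction $d_m$ until $d_m^\top\tilde x_i\ge c_m$, with the data of Table~\ref{t:legs}. It rises above its target, goes out along $e_1$ and comes back, cancels the other horizontal errors, and descends. The modes $2,\dots,2n-1$ are called \emph{horizontal}.

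\begin{table}[t]
\caption{Legs of a tour, with $2\le l\le n-1$.}\label{t:legs}
\centering
\begin{tabular}{llcc}
\toprule
Mode $m$ & Leg & $d_m$ & $c_m$\\
\midrule
$1$ & lift & $e_n$ & $2$\\
$2$ & outbound & $e_1$ & $\ell_i$\\
$3$ & return & $-e_1$ & $0$\\
$2l$ & alignment & $e_l$ & $0$\\
$2l+1$ & alignment & $-e_l$ & $0$\\
$2n$ & descent & $-e_n$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

With $\kappa:=\epsilon/16$, the input is
\begin{equation}\label{e:u}
u_i=\begin{cases}
2n\,e_n, & q_i=1,\\
m_i\,e_n, & q_i=0,\ b_i=1,\ m_i\text{ horizontal},\\
\kappa\,d_{m_i}, & q_i=0,\ b_i=0,\ m_i\text{ horizontal},\\
d_{m_i}, & q_i=0,\ m_i\in\{1,2n\},\\
\dfrac{-\tilde x_i}{\max\{1,\|\tilde x_i\|\}}, & q_i=0,\ m_i=0.
\end{cases}
\end{equation}
In the first three cases we say that the robot \emph{yields}, \emph{climbs} and \emph{cruises}, respectively. Robots with different headings climb at different speeds. The vertical velocity of a yielding robot exceeds that of any non-yielding robot by at least one. During a tour, $y_i$ changes only by cruising.

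\subsection{Geometric Construction of the Helmets}
For $a\in\R^n$ and $\lambda\in\{1,2\}$, define the helmet
\begin{equation}
\mathcal H_\lambda(a):=\{z:0<\sigma(z)\le\lambda\min\{\epsilon,a^\top z\}\}.
\end{equation}
It is a thin shell over the half of the unit sphere that faces $a$. As in \cite{bbd}, avoidance starts in the inner helmet $\mathcal H_1$ and stops on leaving the outer helmet $\mathcal H_2$. Here both helmets taper to zero thickness at the rim. Hence two robots never lie in each other's helmet for the same $a$, however small their gap is.

The bit $q_i$ uses the upright helmets, $a=e_n$, so a robot yields to one that is close below it. The bit $b_i$ uses the tilted axis $a_{m_i}$, where
\begin{equation}
a_m:=e_n-\kappa d_m\quad\text{for horizontal }m,
\end{equation}
so a robot also climbs when another is directly ahead. In the remaining modes $b_i$ has no effect and we set $a_m:=e_n$. The function
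\begin{equation}
p_i(x,a):=\max_{j\ne i}\frac{\min\{\epsilon,a^\top x_{ij}\}}{\sigma_{ij}}
\end{equation}
is continuous in $x\in\W$, and $p_i(x,a)\ge1/\lambda$ exactly when some $x_{ij}$ lies in $\mathcal H_\lambda(a)$. An unseen robot contributes less than $1/3$. Robot $i$ can therefore compare $p_i$ with $1$ and $1/2$ from its own measurements.

\subsection{Hybrid Mode Selection}
Let $s_i:=\min_{j\ne i}\sigma_{ij}$. Table~\ref{t:logic} lists the switching rules. The state space $\X$ is the product of $\W$ with the ranges of all logic variables. The closed loop, denoted by $\mathcal S$, flows according to \eqref{e:u}, with constant logic variables, when the flow conditions of all robots hold. It may jump when some jump condition holds, and a jump performs any one enabled update.

\begin{table}[t]
\caption{Switching rules of robot $i$. The pair $(\beta,a)$ stands for both $(q_i,e_n)$ and $(b_i,a_{m_i})$.}\label{t:logic}
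\centering
\setlength{\tabcolsep}{3pt}
\begin{tabular}{llll}
\toprule
Value & Flow if & Jump if & Update\\
\midrule
$m_i=0$ & $s_i\ge3\epsilon$ & $s_i\le3\epsilon$ & $m_i^+=1$,\\
 & & & $\ell_i^+=\min\{\ell_i+1,L\}$\\
$m_i=m\ge1$ & $d_m^\top\tilde x_i\le c_m$ & $d_m^\top\tilde x_i\ge c_m$ & $m_i^+=m+1$\\
 & & & (mod $2n+1$)\\
$\beta=0$ & $p_i(x,a)\le1$ & $p_i(x,a)\ge1$ & $\beta^+=1$\\
$\beta=1$ & $p_i(x,a)\ge\frac12$ & $p_i(x,a)\le\frac12$ & $\beta^+=0$\\
\bottomrule
\end{tabular}
\end{table}

Since $\epsilon\le1/8$, the flow conditions give the following implications during flow:
\begin{align}
\beta=0,\ \sigma_{ij}<\epsilon\ &\Rightarrow\ a^\top x_{ij}\le\sigma_{ij},\label{e:off}\\
\beta=1\ &\Rightarrow\ \exists j:\sigma_{ij}\le2\epsilon,\ 0<a^\top x_{ij}\le\tfrac32,\label{e:on}\\
\sigma_{ij}<3\epsilon\ &\Rightarrow\ m_i\ne0,\ m_j\ne0,\ \|x_{ij}\|<\tfrac32.\label{e:near}
\end{align}
In particular, a robot that flows in mode $0$ does not yield.

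\section{Main Result}\label{s:main}
We treat objective i) in Section~\ref{s:inv} and objective ii) in Section~\ref{s:gas}. Assumptions~\ref{a:n}--\ref{a:goal} are in force throughout. The letter $c$ and the symbol $O(\cdot)$ stand for constants that depend only on $n$ and $\epsilon$.

\subsection{Forward Invariance}\label{s:inv}
The helmets enforce an inequality of barrier type, as in \cite{wang}, for every pair of robots.

\begin{theorem}\label{t:safe}
For any cap $L$, every maximal solution of $\mathcal S$ from $\X$ is defined for all $t\ge0$, has finitely many jumps in each bounded time interval, and satisfies
\[
\sigma_{ij}(t)\ge\min\{\epsilon,\sigma_{ij}(0)\}\,e^{-(2n+3)t}>0\quad\text{for all }i\ne j.
\]
\end{theorem}

\subsection{Global Asymptotic Stability}\label{s:gas}
The main difficulty is to show that every tour ends. A horizontal leg might fail to end because a group of robots blocks itself and rises forever. A descent might fail to end because passing robots keep lifting the descending one. The next lemmas, which refer to an arbitrary maximal solution, exclude both.

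\begin{lemma}\label{l:yield}
No robot yields throughout a time interval longer than $2N$.
\end{lemma}

The analysis uses the constants
\begin{equation}\label{e:const}
\begin{aligned}
R&:=2N,\qquad \tau:=\epsilon/(16n),\\
T&:=(4^nN+1)(6nN^2+2N+2),\\
P&:=(2n+1)N\big(2+4R/(\kappa\tau)\big)T,\\
L^*&:=\lceil24nP\rceil,\qquad Q:=P(L^*+2),
\end{aligned}
\end{equation}
so that $L^*=O(N^5)$ and $Q=O(N^{10})$. Given $y^*\in\R^{n-1}$, let $\Z(r)$ be the vertical cylinder $\{(y,h):\|y-y^*\|\le r\}$.

\begin{definition}
A \emph{slot} is a closed time interval of length $T$. It is \emph{idle} for $y^*$ if, during it, no robot changes mode while its centre is in $\Z(2R)$, and the times that the robots spend cruising in $\Z(2R)$ add up to less than $\tau$.
\end{definition}

The first statement below rules out deadlock: wherever a robot tries to move horizontally, some robot nearby makes progress. The second expresses that long detours leave any given place quiet for most of the time.

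\begin{lemma}\label{l:progress}
During a slot that is idle for $y^*$, the cylinder $\Z(R)$ never contains a robot in a horizontal mode.
\end{lemma}

\begin{lemma}\label{l:count}
Let $L\ge L^*$ and let an interval $J$ be divided into consecutive slots. For each $y^*$, the slots that are not idle have total length at most $Q+|J|/(24n)$.
\end{lemma}

\begin{lemma}\label{l:tour}
Let $L\ge L^*$ and $\|\tilde x_i(0)\|\le\rho$ for all $i$. Every tour, including one that is under way at time $0$, ends after at most
\[
\Theta(\ell):=c\big(N^9(\rho+\ell)+N^{10}\big)
\]
time units, where $\ell$ is the value of the counter during the tour. The final error has norm at most $\rho$, and it is zero if the tour began in mode $1$.
\end{lemma}

Let $\A\subset\X$ be the set where $x_i=g_i$ and $m_i=q_i=b_i=0$ for all $i$, with arbitrary counters.

\begin{theorem}\label{t:main}
Let $L=\infty$ or, more generally, $L\ge L^*$. Then $\A$ is globally asymptotically stable for $\mathcal S$ on $\X$, and every solution has finitely many jumps. If initially $\|\tilde x_i\|\le\rho$ and $\ell_i\le\ell_0$ for all $i$, then after a time of at most
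\[
c\big(N^{10}(\rho+\ell_0)+N^{20}\big)
\]
there are no more jumps, and all robots satisfy $\|\tilde x_i\|\le\epsilon$ and $\dot{\tilde x}_i=-\tilde x_i$.
\end{theorem}

\subsection{Complementary Properties}
\subsubsection{Bounded Control}
By \eqref{e:u}, $\|u_i\|\le2n$ for any number of robots and any gaps. Multiplying all inputs by one positive constant only rescales time, so every speed limit can be met.

\subsubsection{Preservation of the Nominal Feedback}
A robot started in mode $0$ moves straight towards its target until another robot comes within $3\epsilon$ of its surface.

\subsubsection{Memory}
If an upper bound on $N$ is known, $L$ can be taken equal to $L^*$ evaluated at that bound. The controller is then an automaton with $4(2n+1)L$ states, and $\A$ is compact. If $L=\infty$, the proof of Theorem~\ref{t:main} shows that a counter never needs more than $O(\log(N+\rho+\ell_0))$ bits.

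\subsubsection{Recovery from Faults}
Theorem~\ref{t:main} covers all states in $\X$. Convergence therefore survives finitely many corruptions of the logic variables, changes of target, and insertions or removals of robots, provided that they respect $\W$ and Assumption~\ref{a:goal}.

\subsubsection{Necessary Features}
Two features of the design cannot be avoided, even by a centralized controller.

\begin{proposition}\label{p:nec}
(a) No locally Lipschitz static feedback on $\W$ achieves objectives i) and ii). (b) For $n=2$ and $N=7$, no controller achieves them if robots that are at their targets never move.
\end{proposition}

Some agreement on the axes is needed as well. Suppose that the frames, positions and targets of two robots are mirror images of each other in a hyperplane, and that their logic states coincide. They receive the same measurements, so they can remain mirror images forever. Neither can then cross the hyperplane without a collision.

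\section{Example}\label{s:ex}
We follow by hand the symmetric head-on encounter, which leads barrier-based controllers to deadlock \cite{grover}. Let $n=2$, $x_1(0)=g_2=(-3,0)$ and $x_2(0)=g_1=(3,0)$, with zero modes and bits, $\ell_i=1$ and $L=\infty$.

The robots approach until $\sigma_{12}=3\epsilon$, start tours with $\ell_i=2$, and rise to height $2$. Robot~1 cruises to the right in mode $2$. Robot~2 is already more than two units to the right of its target, so it passes at once to mode $3$ and cruises to the left. With $r:=y_2-y_1$ and $z:=h_2-h_1$ we have
\[
a_2^\top x_{12}=\kappa r-z,\qquad a_3^\top x_{21}=\kappa r+z.
\]
Both robots reach the tilted inner helmets together, when $z=0$ and $\sigma_{12}=\kappa r$. Suppose that both make the same decision and climb. Their speeds are $2$ and $3$, so $z$ grows. Robot~1 leaves the outer helmet and cruises again, while robot~2 passes over it. Robot~2 then descends at abscissa $-3$. Robot~1 goes on to abscissa $5$, returns to $3$ and descends.

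\section{Conclusions}
Hysteresis between nested helmets, combined with detours of growing length, lets identical robots with short-range sensing reach arbitrarily tight targets from every collision-free configuration, without communication and in polynomial time.

Several questions remain. We do not know whether a fixed finite number of logic states can serve all $N$. The exponents in Theorem~\ref{t:main} have not been optimized. Finally, the construction uses free room above and beside the team, so static obstacles, confined workspaces and second-order dynamics require further ideas.

\appendix

\subsubsection{Proof of Theorem~\ref{t:safe}}
Consider a pair with $0<\sigma:=\sigma_{ij}<\epsilon$ during flow, labelled so that $z:=h_{ij}\ge0$. By \eqref{e:near}, each of the two robots moves vertically or cruises. Let $w_i$ be the vertical velocity of robot $i$ in the first case and $w_i:=1$ in the second, and define $w_j$ likewise. Then $w_i,w_j\in[-1,2n]$.

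If $i$ cruises, \eqref{e:off} for $b_i$ reads $z-\kappa d_{m_i}^\top x_{ij}\le\sigma$. Hence $x_{ij}^\top u_i\ge zw_i-\sigma$ in both cases. Similarly $x_{ji}^\top u_j\ge-zw_j-\sigma$, and so
\[
\dot\sigma\ge z(w_i-w_j)-2\sigma.
\]
If $z>\sigma$, then \eqref{e:off} forces $q_i=1$, so $w_i=2n\ge w_j$. If $z\le\sigma$, the first term is at least $-(2n+1)\sigma$. Thus $\dot\sigma\ge-(2n+3)\sigma$. Jumps do not change $x$, so the stated bound follows.

On a bounded time interval, $x$ is therefore Lipschitz and stays in a compact subset of $\W$. A return leg entered from mode $2$ lasts at least $\ell_i/\kappa$, so each $m_i$ jumps finitely often on that interval. While $m_i$ is constant, two successive flips of a bit of robot $i$ require the uniformly continuous function $t\mapsto p_i(x(t),a)$ to change by at least $1/2$. Hence the bits also jump finitely often.

A maximal solution confined to a bounded time interval would thus have a final or limit state in $\X$. At that state either a jump is enabled, or all flow conditions hold strictly and flow is possible. Both contradict maximality. \hfill$\square$

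\subsubsection{Proof of Theorem~\ref{t:main}}
Two robots that are within $\epsilon$ of their targets are at distance at least $1+4\epsilon$, so their gap exceeds $3\epsilon$. From a state at distance less than $\epsilon$ from $\A$, no jump is therefore ever enabled and $\dot{\tilde x}_i=-\tilde x_i$. This proves stability.

Call robot $i$ \emph{regular} from the first moment at which $m_i=0$ and $\|\tilde x_i\|\le\epsilon$. By Lemma~\ref{l:tour}, each robot is in mode $0$ with $\|\tilde x_i\|\le\rho$ after at most one tour. Within a further time $\rho+\ln(1/\epsilon)$, it either becomes regular or starts a tour that ends at its target. So all robots are regular from some time $t_0$ on.

A regular robot is within $\epsilon$ of its target whenever it is in mode $0$. Its lifts go straight up from there. Its horizontal legs take place at $\tilde h_i\ge2$, because the height does not decrease during them. Its descents take place on the ray $\{g_i+se_n:s\ge0\}$. Hence a regular robot always
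\begin{equation}\label{e:reg}
\text{is within $\epsilon$ of this ray or satisfies }\tilde h_i\ge2.
\end{equation}

Number the robots so that $e_n^\top g_1\le\dots\le e_n^\top g_N$. For $j>k$ and $s\ge0$ we have $\|g_j+se_n-g_k\|\ge\|g_j-g_k\|$. By \eqref{e:reg} and Assumption~\ref{a:goal},
\begin{equation}\label{e:clear}
\|x_j(t)-g_k\|\ge\min\{2,1+5\epsilon\}=1+5\epsilon
\end{equation}
for all $t\ge t_0$ and $j>k$.

Suppose that robots $1,\dots,k-1$ stay in mode $0$ from a time $t_{k-1}\ge t_0$ on. Then \eqref{e:clear} also holds for $j<k$ and $t\ge t_{k-1}$. Robot $k$ is in mode $0$ at time $t_{k-1}$, or enters it at the end of its current tour; call that time $t_k$. While it is in mode $0$, all other robots are at distance at least $1+4\epsilon$ from it. Hence $s_k>3\epsilon$, and it stays in mode $0$ forever. By induction, all robots are in mode $0$ from time $t_N$ on. All $p_i$ are then below $1/3$, so the bits are reset by time $t_N$ and no later jump occurs. This proves attractivity, and Theorem~\ref{t:safe} shows that the number of jumps is finite.

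Let $\bar\ell<\infty$ be the largest counter value along the solution. The argument above gives
\[
t_N\le(N+2)\Theta(\bar\ell)+\rho+\ln(1/\epsilon).
\]
If $\bar\ell>\ell_0$, some robot has completed return legs with the counter values $\ell_0+1,\dots,\bar\ell$ by time $t_N$. Each lasts at least its counter value, so $\bar\ell\le\ell_0+\sqrt{2t_N}$ in all cases. Therefore
\[
t_N\le c\big(N^{10}(\rho+\ell_0)+N^{11}+N^{10}\sqrt{t_N}\big).
\]
The inequality $cN^{10}\sqrt{t_N}\le(t_N+c^2N^{20})/2$ gives the stated bound. \hfill$\square$

\subsubsection{Proof of Proposition~\ref{p:nec}}
(a) The domain of attraction of an asymptotically stable equilibrium of a locally Lipschitz vector field is contractible \cite[Sec.~5.9]{sontag}. The map $v\mapsto(2v,4v,\dots,2Nv)$ sends the unit sphere of $\R^n$ into $\W$, and $x\mapsto x_{21}/\|x_{21}\|$ is a continuous left inverse. Hence $\W$ is not contractible.

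(b) Place the targets at the centre and the vertices of a regular hexagon of side $1+6\epsilon<2$. Let six robots start at their targets on the vertices, and let the seventh start outside. Every point of the boundary of the hexagon is at distance less than one from a vertex, so the seventh robot cannot enter. \hfill$\square$

\subsubsection{Proof of Lemma~\ref{l:fall}}
After rescaling the values and the time, we may take $D=\gamma=1$. Let $\eta_1\le\dots\le\eta_M$ be the values $\xi_i$ in increasing order, and let $\eta_0:=-\infty$. The functions $\eta_1,\dots,\eta_M$ are Lipschitz, and $\dot\eta_k=\dot\xi_i$ almost everywhere on $\{\eta_k=\xi_i\}$. Hence, almost everywhere,
\begin{equation}\label{e:sorted}
\eta_{k-1}+1<\eta_k<0\ \Rightarrow\ \dot\eta_k\le-1.
\end{equation}
Put $\theta_0:=\min J-1$ and, with $\inf\emptyset=\infty$,
\[
\theta_k:=\inf\{t\in J:t\ge\theta_{k-1}+1,\ \eta_k(t)<0\}.
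\]
We show by induction that $\eta_k(t)\le\theta_k-t$ for $t\in J$ with $t\ge\theta_k$. This is trivial for $k=0$.

For $k\ge1$, take $s\in J$ with $s\ge\theta_{k-1}+1$ and $\eta_k(s)<0$. By induction, $\eta_{k-1}(t)+1\le s-t$ for $t\ge s$. Suppose that $\eta_k(t'')>s-t''$ for some $t''>s$, and let $t'$ be the last time in $[s,t'']$ with $\eta_k(t')=s-t'$. Then $t'>s$, so $s-t<\eta_k(t)<0$ just after $t'$. There \eqref{e:sorted} applies and gives $\eta_k(t)\le s-t$, a contradiction. Letting $s$ tend to $\theta_k$ completes the induction.

Now let $t\in J$ lie in none of the intervals $[\theta_k,\theta_k+1]$, $1\le k\le M$. Let $k\ge0$ be the largest index with $\theta_k+1\le t$. Then $\eta_1(t),\dots,\eta_k(t)<-1$. If $k<M$, we also have $t<\theta_{k+1}$, and so $\eta_{k+1}(t)\ge0$. Thus no value lies in $[-1,0)$ outside $M$ intervals of unit length. \hfill$\square$

\subsubsection{Proof of Lemma~\ref{l:yield}}
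Let robot $k$ yield on an interval $J$, and set $\xi_i:=h_i-h_k$ for all $i$. If $i$ does not yield, then $\dot\xi_i\le-1$. If it does, \eqref{e:on} gives $j$ with $0<\xi_i-\xi_j\le2$. So Lemma~\ref{l:fall} applies with $D=2$ and $\gamma=1$. By \eqref{e:on} for robot $k$, some $\xi_j$ lies in $[-2,0)$ at every flow time of $J$. Hence $|J|\le2N$. \hfill$\square$

\subsubsection{Proof of Lemma~\ref{l:progress}}
Fix an idle slot. Link two robots if their gap is at most $2\epsilon$ at some time of the slot, and call the connected components of this graph \emph{clusters}.

\emph{Step 1: Let robot $k$ be in $\Z(r_0)$, with $r_0\le R$ and $m_k\ne0$, at some time of the slot. Then every robot in its cluster stays in $\Z(r_0+R)$ and has a constant nonzero mode throughout the slot.}

Consider any robot that is in $\Z(r)$ with a nonzero mode at some time of the slot, where $r\le2R-1/2$. As long as it is in $\Z(2R)$, it keeps its mode and moves horizontally by less than $\kappa\tau<1/2$. This holds forward and backward in time. The robot therefore stays in $\Z(r+1/2)$, with the same mode, during the whole slot.

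We apply this first to $k$ and then along the links. If $j$ is linked to a robot $i$ that stays in $\Z(r)$, then $\sigma_{ij}<3\epsilon$ at some flow time of the slot. By \eqref{e:near}, robot $j$ is then in $\Z(r+3/2)$ with $m_j\neq0$. So each link adds at most $2$ to the radius. At most $N-1$ links are needed, and $1/2+2(N-1)\le R$. This proves Step~1.

Suppose now, for a contradiction, that $m_k$ is horizontal, and let $S$ be the cluster of $k$. By Step~1, the cruising times of the robots in $S$ add up to less than $\tau$. Whenever $q_i$ jumps to $1$ during the slot, with $i\in S$, some $j\in S$ satisfies $\sigma_{ij}\le\min\{\epsilon,h_{ij}\}$. Choose one such $j$ and call it the \emph{cause} of the jump. Call the jump \emph{shallow} if $h_{ij}<\epsilon/4$.

\emph{Step 2: There are at most $4^nN$ shallow jumps in the slot.}

Let $q_i$ have a shallow jump with cause $j$, and write $\sigma=\sigma_{ij}$ and $z=h_{ij}$. The quantity $\sigma-z^2/2=(\|y_i-y_j\|^2-1)/2$ is less than $\epsilon/4$ at the jump. During the slot, $\|y_i-y_j\|$ varies by at most $\kappa\tau$ and stays below $2$. The quantity therefore varies by at most $2\kappa\tau\le\epsilon/8$, and
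\begin{equation}\label{e:frozen}
\sigma\le(\epsilon+z^2)/2\quad\text{throughout the slot.}
\end{equation}
If $\epsilon<|z|<\sqrt\epsilon$ at a flow time, then $\sigma<\epsilon<|z|$. By \eqref{e:off} the upper of the two robots yields, so $|z|$ does not decrease. By \eqref{e:frozen}, $\sigma\ge\epsilon$ implies $|z|\ge\sqrt\epsilon$. Consequently, once $\sigma\ge\epsilon$, we have $|z|\ge\sqrt\epsilon$ for the rest of the slot, and this pair has no further shallow jump.

It follows that $\sigma<\epsilon$ at the start of the slot. Robot $j$ is then contained in the ball of radius $2$ about $x_i$. Comparing volumes, there are at most $4^n$ such $j$ for each $i$.

It remains to see that $j$ causes only one shallow jump of $q_i$. At such a jump, $2z-\sigma>0$. While $i$ yields and $\sigma<\epsilon$,
\[
\tfrac{d}{dt}(2z-\sigma)=(2e_n-x_{ij})^\top(2ne_n-u_j)\ge0.
\]
Indeed, $\|x_{ij}\|<3/2$. The right side equals $(2-z)(2n-\dot h_j)$ if $j$ moves vertically, and it is at least $2n(2-z)-3\kappa/2$ if $j$ cruises. Hence $p_i(x,e_n)>1/2$ until $\sigma$ reaches $\epsilon$. The bit $q_i$ cannot be reset before that time, and no shallow jump with cause $j$ is possible after it.

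\emph{Step 3: The contradiction.}

By Step~2 and \eqref{e:const}, the slot contains an open interval of length $6nN^2+2N+2$ without shallow jumps. Let $J$ be its closure with the first $2N$ time units removed, so that $|J|=6nN^2+2$.

Let $m$ be the largest horizontal mode in $S$, let $C\subset S$ be the set of robots in mode $m$, and put $\pi_i:=a_m^\top x_i$. Suppose that $i\in S$ yields at an interior flow time of $J$. By Lemma~\ref{l:yield}, $q_i$ jumped to $1$ at most $2N$ time units earlier, so that jump was not shallow. Let $j$ be its cause. At the jump, $\epsilon/4\le h_{ij}\le3/2$. Since then, $0\le\dot h_{ij}\le2n+1$ and $\|y_i-y_j\|\le2$. As $2\kappa=\epsilon/8$, we obtain, with $D:=6nN$,
\begin{equation}\label{e:cause}
\epsilon/8\le\pi_i-\pi_j\le D-\epsilon/8.
\end{equation}

Let $E$ be the set of times in $J$ at which some robot of $S$ cruises, so $|E|<\tau$. Define
\[
\mu(t):=\min_{i\in C}\pi_i(t)+2n\,|E\cap(-\infty,t]|.
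\]
For $i\in C$, we have $\dot\pi_i\ge m$ outside $E$ and $\dot\pi_i\ge-1$ on $E$. Since $m\le2n-1$ and $2n\tau=\epsilon/8$,
\begin{equation}\label{e:front}
\dot\mu\ge m\ \text{ a.e.},\qquad 0\le\mu-\min_{i\in C}\pi_i\le\epsilon/8.
\end{equation}

We apply Lemma~\ref{l:fall} on $J$ to $\xi_i:=\pi_i-\mu$, $i\in S\setminus C$, with $\gamma=1$. If such a robot does not yield, it lifts, descends, cruises, or climbs in a mode smaller than $m$. In each case $\dot\pi_i\le m-1$, so $\dot\xi_i\le-1$. If it yields and $\xi_i<0$, then by \eqref{e:cause} and \eqref{e:front} its cause $j$ satisfies $\pi_j<\mu-\epsilon/8\le\min_C\pi$. So $j\in S\setminus C$ and $0<\xi_i-\xi_j\le D$. The lemma shows that the times at which some $\xi_j$ lies in $[-D,0)$ have measure at most $ND=6nN^2$.

On the other hand, take any interior flow time of $J$ outside $E$, and a robot $i\in C$ that minimizes $\pi_i$ over $C$ at that time. This robot yields or climbs. By \eqref{e:cause}, or by \eqref{e:on} for $b_i$, some $j\in S$ satisfies $0<\pi_i-\pi_j\le D-\epsilon/8$. By minimality $j\notin C$, and $\xi_j\in[-D,0)$ by \eqref{e:front}. Hence $|J|\le6nN^2+\tau$, which is false. \hfill$\square$

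\subsubsection{Proof of Lemma~\ref{l:count}}
Fix a robot, and let $K$ be the number of return legs that it enters and finishes in $J$. Such a leg lasts at least its counter value. The counter grows by one with each tour until it reaches $L\ge L^*$, so at most $L^*$ of these legs have a counter value below $L^*$. Hence $K\le\bar K:=L^*+|J|/L^*$.

The modes are visited cyclically. So the robot has at most $(2n+1)(\bar K+2)$ mode changes in $J$, and at most that many of its legs meet $J$. On a horizontal leg, $y_i$ moves monotonically along a line. The robot thus cruises in $\Z(2R)$ for at most $4R/\kappa$ time units per leg.

A mode change belongs to at most two slots. Any other slot that is not idle uses at least $\tau$ units of cruising time in $\Z(2R)$. Summing over the robots, the slots that are not idle have total length at most
\[
TN(2n+1)(\bar K+2)\Big(2+\frac{4R}{\kappa\tau}\Big)=P(\bar K+2).
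\]
By \eqref{e:const}, this is at most $Q+|J|/(24n)$. \hfill$\square$

\subsubsection{Proof of Lemma~\ref{l:tour}}
We proceed in four steps.

\emph{Step 1: Errors.}
A robot moves down only when $\tilde h_i\ge0$. Hence its \emph{depth} $\max\{0,-\tilde h_i\}$ never increases. For $l\le n-1$, the legs $2l$ and $2l+1$ together bring the $l$-th error coordinate to zero. Leg $2l+1$ alone brings it to zero or leaves it unchanged, and no other leg affects it. A tour ends with $\tilde h_i\le0$, and with $\tilde h_i=0$ if it began in mode $1$.

So at the end of a tour no error coordinate is larger in absolute value than at its start, and all vanish if it began in mode $1$. The norm of the error does not grow in mode $0$. By induction, every tour starts with $\|\tilde x_i\|\le\rho$.

\emph{Step 2: Lift and horizontal legs.}
The lift lasts at most $\rho+2$. Each horizontal leg has horizontal length at most $\rho+\ell$. Suppose that a robot stays on such a leg for a time $3Q$ and advances by less than $R$. Let $y^*$ be its horizontal position at the start of this period. Since $T\le Q$, the period contains an interval $J$ made of whole slots with $|J|\ge2Q$. None of them is idle, by Lemma~\ref{l:progress}. Lemma~\ref{l:count} gives $|J|\le Q+|J|/48$, a contradiction. Each horizontal leg therefore lasts at most $3Q(1+(\rho+\ell)/R)$.

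\emph{Step 3: Descent in a good slot.}
Let robot $k$ be in mode $2n$ throughout a slot, and let $y^*:=y_k$. Call the slot \emph{good} if it is idle and no robot is in mode $1$ during all of it. We claim that $h_k$ drops by at least $T/4$ in a good slot.

By Step~1 of the proof of Lemma~\ref{l:progress} with $r_0=0$, the cluster $S$ of $k$ stays in $\Z(R)$ and has constant nonzero modes. By Lemma~\ref{l:progress}, none of these modes is horizontal. So they all equal $2n$. With $t'$ the start of the slot, define
\[
\mu(t):=\max_{t'\le s\le t}\big(h_k(s)-(t-s)/2\big),\qquad\xi_i:=h_i-\mu
\]
for $i\in S$. Then $\dot\mu\ge-1/2$ almost everywhere. A robot of $S$ that does not yield has $\dot\xi_i\le-1/2$. For one that yields, \eqref{e:on} gives $j\in S$ with $0<\xi_i-\xi_j\le2$. By Lemma~\ref{l:fall}, the times at which some $\xi_j$ lies in $[-2,0)$ have measure at most $4N$.

Where $\mu>h_k$, we have $\dot\mu=-1/2$. Almost everywhere on $\{\mu=h_k\}$, we have $\dot h_k=\dot\mu\ge-1/2$. So robot $k$ yields there, $\dot\mu=2n$, and by \eqref{e:on} some $\xi_j$ lies in $[-2,0)$. Since $h_k\le\mu$, with equality at $t'$,
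\[
h_k(t'+T)-h_k(t')\le-\tfrac T2+4N\big(2n+\tfrac12\big)\le-\tfrac T4 .
\]

\emph{Step 4: Duration of the descent.}
Let the descent start at $\tilde h_k=H>0$; otherwise it has zero duration or starts at $H=0$, which the same argument covers. Let $J$ be an initial part of it made of whole slots.

A robot that spends a whole slot in mode $1$ rises by at least $T$ and ends with $\tilde h_i\le2$. Its depth therefore drops by at least $T-2\ge T/2$. Depths start at most at $\rho$ and never increase, so such slots have total length at most $2N\rho$. With Lemma~\ref{l:count}, the slots of $J$ that are not good have total length
\[
B\le Q+2N\rho+|J|/(24n).
\]
In them $\dot h_k\le2n$. As $\tilde h_k\ge0$ during the descent, Step~3 gives
\[
0\le H-\tfrac14|J|+3nB\le H-\tfrac18|J|+3n(Q+2N\rho).
\]
So the descent lasts at most $8H+24n(Q+2N\rho)+T$. Finally, $H$ is at most $\rho$ plus $2n$ times the duration of the earlier legs. Step~2, together with $Q=O(N^{10})$ and $R=2N$, gives the bound $\Theta(\ell)$. \hfill$\square$

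\end{document}
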